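\documentclass[12pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand \NN{\mathbb{N}}
\newcommand \ZZ{\mathbb{Z}}
\newcommand \QQ{\mathbb{Q}}
\newcommand \CC{\mathfrak{C}}
\newcommand \UU{\mathcal{U}}
\newcommand \Aut{{\rm Aut}}
\newcommand \Sym{{\rm Sym}}
\newcommand \tp{{\rm tp}}
\newcommand \Av{{\rm Av}}
\newcommand \cl{{\rm cl}}

\begin{document}

\title[Bounded generation and subgroups of small index]{Categorical structures, bounded generation and subgroups of small index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the group of strong automorphisms of any $G$-compact $\omega$-categorical structure is boundedly generated by the conjugates of two shifts. It follows that subgroups of finite index, normal subgroups of small index, and homomorphisms into locally compact Polish groups all come from the Galois group. Neither generic automorphisms nor an independence relation are assumed.
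\end{abstract}

\maketitle

\section{Introduction}

This paper concerns automorphism groups of countable $\omega$-categorical structures, regarded as abstract groups. We allow countably many sorts, so these groups are exactly the Roelcke precompact closed subgroups of $\Sym(\NN)$ (see \cite{Ts}). The automorphism group of any countable rooted tree is among them, as one sees by making each orbit a sort.

Recall that a Polish group $G$ has the small index property if all its subgroups of index less than $2^{\aleph_0}$ are open. It has uncountable strong cofinality if every countable chain of subsets covering $G$ has a member $A$ with $A^k=G$ for some $k$. For rooted trees, Malicki \cite{Ma} tied both properties to the finiteness of algebraic closures. Whenever one of them fails there, the reason is an infinite profinite quotient of an open subgroup. The same is true of the earlier counterexample of Cherlin and Hrushovski (see \cite{La82, EvHe}).

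One would like to know whether obstructions of this Galois-theoretic kind are the only ones. Let $G^\circ$ be the intersection of all open subgroups of finite index in $G=\Aut(M)$. Its elements are the \emph{strong automorphisms} of $M$, and the profinite group $G/G^\circ$ is the \emph{Galois group}. The structure $M$ is \emph{$G$-compact} if there is $d\geq 1$ such that any two finite tuples in the same $G^\circ$-orbit can be joined in $d$ steps, each of which preserves the type over some model. We write $d(M)$ for the least such $d$. By \cite{Ki, Ne03}, this agrees with the notion introduced by Lascar in \cite{La82}, taken over the empty set. It holds, for instance, if the theory of $M$ is simple \cite{Ki}, or if $G$ is amenable \cite{KrPi}; an $\omega$-categorical structure without it was constructed by Ivanov \cite{Iv}. Finally, $M$ is \emph{$G$-finite} if every expansion of $M$ by finitely many constants is $G$-compact and has a finite Galois group.

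Lascar asked whether a subgroup of small index must contain all strong automorphisms over some finite set (see \cite{La91, La02}). In particular, does every $G$-finite $\omega$-categorical structure have the small index property? As far as we know, this has been open even for subgroups of index $2$. The available positive results need ample generics \cite{HoHo, KeRo}, or, in the case of normal subgroups, some form of independence over finite sets \cite{La92, MaTe, TeZi, CaKw}, or else they treat particular structures \cite{Tr, BeSu}.

Our main result needs none of these. Let $K=\Aut(\QQ,<)$, and let $\tau\in K$ be the shift $q\mapsto q+1$.

\begin{theorem}
\label{Th1}
Let $M$ be a countable $\omega$-categorical structure, $G=\Aut(M)$. The following conditions are equivalent:
\begin{enumerate}
\item $M$ is $G$-compact;
\item there are continuous homomorphisms $\rho_1,\rho_2:K\rightarrow G^\circ$ and $k\in\NN$ such that every element of $G^\circ$ is a product of at most $k$ conjugates in $G^\circ$ of $\rho_1(\tau)^{\pm1}$ and $\rho_2(\tau)^{\pm1}$;
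\item $G^\circ$ is generated by homomorphic images of $K$.
\end{enumerate}
In {\rm (2)} one can take $k=800\,d(M)$.
\end{theorem}

Say that a group has \emph{uncountable invariant strong cofinality} if the condition defining uncountable strong cofinality holds for chains of conjugation invariant sets. A Polish group is \emph{cli} if it has a compatible complete left-invariant metric. Locally compact Polish groups are cli, and so are Polish groups with a two-sided invariant metric.

\begin{theorem}
\label{Th2}
Let $M$ be a countable, $\omega$-categorical and $G$-compact structure, $G=\Aut(M)$.
\begin{enumerate}
\item Every normal subgroup of $G$ of index less than $2^{\aleph_0}$, and hence every subgroup of finite index, contains $G^\circ$;
\item every homomorphism from $G$ into a cli Polish group, or into a compact group, factors through $G/G^\circ$;
\item $G$ has uncountable invariant strong cofinality iff $G/G^\circ$ has it;
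\item every element of $G^\circ$ is a product of $800\,d(M)$ commutators of elements of $G^\circ$.
\end{enumerate}
\end{theorem}

Thus, for a $G$-finite structure, a subgroup of small index is open as soon as its normalizer is open (Corollary \ref{coLascar}). Another consequence mentions no model theory: a Roelcke precompact closed subgroup of $\Sym(\NN)$ with a dense conjugacy class has no proper normal subgroup of small index, and its commutator width is at most $1600$ (Corollary \ref{coDense}). Properties like (1) and (2) were studied for profinite groups acting on rooted trees by Le Ma\^itre and Wesolek \cite{LeWe}.

We do not settle Lascar's question for arbitrary subgroups of small index, and we do not prove uncountable strong cofinality without the invariance assumption. We return to this, and to rigidity, in the last section.

The outline of the proof, which is to show that a product of conjugacy classes is non-meagre, is due to Lascar \cite{La92} and to Tent and Ziegler \cite{TeZi}. The use of $K$ is not new either: it goes back to Ehrenfeucht--Mostowski models. Our task is to do without an independence relation over finite sets. This is achieved in Lemmas \ref{leTwo}--\ref{leShift}. The first of them uses minimal flows of types, a tool introduced to model theory by Newelski \cite{Ne09}, and the last one uses a telescoping commutator as in \cite{BuIv}.

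\section{Notation and basic facts}

\paragraph{\textbf{Structures}}
Throughout, $M$ is a countable structure in a countable language, with countably many non-empty sorts, and $G=\Aut(M)$. We assume that $M$ is $\omega$-categorical, that is, $G$ has finitely many orbits on each finite product of sorts. Tuples are finite, and finite sets are identified with tuples enumerating them. We write $b\equiv_A b'$ if $\tp(b/A)=\tp(b'/A)$.

Expand $M$ by function symbols for all $g\in G$, take a sufficiently large special elementary extension, and let $\CC$ be its reduct to the original language (see \cite{Ho}). Then $\CC$ is $\kappa$-saturated and strongly $\kappa$-homogeneous for some $\kappa>2^{\aleph_0}$, and each $g\in G$ has an extension $\hat g$ with $(M,g)\preceq(\CC,\hat g)$. Let $\Gamma=\Aut(\CC)$. Both $G$ and $\Gamma$ carry the topology of pointwise convergence; $\cl$ denotes closure, and $G_A$, $\Gamma_A$ denote pointwise stabilizers.

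By a \emph{model} we mean a countable elementary submodel of $\CC$. We will use the following consequences of $\omega$-categoricity without comment. Over a finite set $A$, there are finitely many types in a given tuple of variables. Each of them is isolated, and is realized in every model containing $A$. Any model containing $A$ can be mapped onto any other one by an element of $\Gamma_A$.

\paragraph{\textbf{Strong automorphisms}}
For a finite $A\subset\CC$ put
\[ L_A=\bigcup\{\Gamma_Z: Z \text{ is a model, } A\subseteq Z\}, \]
and $L=L_\emptyset$. The set $L_A$ is symmetric, $1\in L_A\subseteq\Gamma_A$, and $\gamma L_A\gamma^{-1}=L_{\gamma A}$ for $\gamma\in\Gamma$. If $A\subseteq B$, then $L_B\subseteq L_A$. The definition of $d=d(M)$ says that $gb\in L^db$ for all $g\in G^\circ$ and all tuples $b$ from $M$.

It is standard that $G^\circ$ is the automorphism group of the expansion of $M$ by the classes of all $\emptyset$-definable finite equivalence relations, and that this expansion is $\omega$-categorical. The new relations are definable over every model, so the expansion has the same models and the same sets $L_A$. Therefore, when studying $G^\circ$, we can assume that $G=G^\circ$. Under this assumption, $G$-compactness means that $L^d$ is dense in $\Gamma$.

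\begin{lemma}
\label{leNet}
For every finite $C\subset\CC$ and every tuple $b$, there is a finite set $\Phi$ of tuples with the following property. If $\sigma\in\Gamma_C$ fixes $x\Phi$ pointwise for some $x\in\Gamma_C$, then $\sigma b\in L_C^2b$.
\end{lemma}

\begin{proof}
Call two realizations $b',b''$ of $\tp(b/C)$ close if $b''\in L_Cb'$. This relation is $\Gamma_C$-invariant, hence definable. Among more than $2^{\aleph_0}$ realizations, two have the same type over a given model containing $C$. By compactness, there is no infinite set of pairwise non-close realizations. Let $\Phi$ be a maximal finite one; then $x\Phi$ is maximal too. Thus $b=lb'$ for some $l\in L_C$ and $b'\in x\Phi$, and $\sigma b=(\sigma l\sigma^{-1})l^{-1}b$.
\end{proof}

\paragraph{\textbf{Average types}}
Let $\UU$ be an ultrafilter on a finite product of sorts of a model $Z$; for short, an ultrafilter on $Z$. For a set $X$, the type $\Av(\UU/X)$ consists of the formulas over $X$ satisfied by $\UU$-almost all tuples. Every type over $Z$ is of the form $\Av(\UU/Z)$. If $\UU,\UU'$ are ultrafilters on $Z$, $b$ realizes $\Av(\UU/Z)$, and $c$ realizes $\Av(\UU'/Zb)$, then $\tp(bc/Z)$ depends only on $\UU$ and $\UU'$.

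\paragraph{\textbf{Conjugacy classes}}
For $g\in G$ and a finite $D\subseteq M$, put
\[ g^D=\{h\hat gh^{-1}:h\in\Gamma_D\}. \]
Since $(M,g)\preceq(\CC,\hat g)$, some element of $g^D$ maps a tuple $b$ to a tuple $c$ if and only if $(b,c)\equiv_D(x,gx)$ for some tuple $x$ from $M$.

\begin{lemma}
\label{leTransfer}
Let $g_1,\ldots,g_n\in G$, and let $D\subseteq M$ be finite. If $X=g_n^D\cdots g_1^D$ is dense, or somewhere dense, in $\Gamma$, then
\[ X_0=\{h_ng_nh_n^{-1}\cdots h_1g_1h_1^{-1}:h_1,\ldots,h_n\in G_D\} \]
is dense, respectively somewhere dense, in $G$.
\end{lemma}

\begin{proof}
Suppose that an element of $X$ maps $b$ to $c$, where $b,c$ are from $M$. Then there are tuples $b=b_0,\ldots,b_n=c$, and $x_j$ from $M$, with $(b_{j-1},b_j)\equiv_D(x_j,g_jx_j)$. Realizing $\tp(b_0\ldots b_n/Dbc)$ in $M$, we see that an element of $X_0$ maps $b$ to $c$. Hence $g\in\cl(X_0)$ whenever $\hat g\in\cl(X)$, which settles the dense case.

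Now suppose that $\cl(X)$ contains a non-empty set $\{\gamma:\gamma a=a'\}$. As $X$ is invariant under conjugation by $\Gamma_D$, we can take $a,a'$ from $M$. Then $\cl(X_0)$ contains $\{g\in G:ga=a'\}$.
\end{proof}

\paragraph{\textbf{The group $K$}}
We need three facts about $K$. Every continuous action of $K$ on a non-empty compact space has a fixed point (Pestov \cite{Pe}); $K$ has the small index property (Truss \cite{Tr}); every homomorphism from $K$ into a separable topological group is continuous (Rosendal and Solecki \cite{RoSo}). The next lemma is folklore.

\begin{lemma}
\label{leK}
The group $K$ has no proper normal subgroup of index less than $2^{\aleph_0}$, and no non-trivial homomorphism into a cli Polish group or into a compact group.
\end{lemma}

\begin{proof}
Any $k\in K$ agrees near $-\infty$ with an element that is the identity near $+\infty$. So $K$ is generated by elements that fix some open interval pointwise. Let $k$ be such an element, and let $k_n\in K$ converge pointwise to an embedding of $\QQ$ into that interval. Then $k_n^{-1}kk_n\rightarrow1$, so $k$ belongs to every open normal subgroup. This gives the first claim.

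Also, $k_n^{-1}k_m\rightarrow 1$ as $n,m\rightarrow\infty$. A homomorphism $\phi$ into a cli Polish group is continuous, so $\phi(k_n)$ converges to some $p$, and $p^{-1}\phi(k)p=1$. The case of compact groups follows by the Peter--Weyl theorem.
\end{proof}

\section{Stabilizers of models}

The definition of $L_A$ involves all models containing $A$. We first show that two of them are enough.

\begin{lemma}
\label{leTwo}
Let $A$ be finite, and let $R$, $N'$ be models containing $A$. There is a model $N\supseteq A$ such that $\tp(N/N')$ is finitely satisfiable in $R$, and
\begin{equation}
\label{eqTwo}
L_A\subseteq\cl(\Gamma_N\Gamma_{N'}\Gamma_N\Gamma_{N'}\Gamma_N).
\end{equation}
\end{lemma}

\begin{proof}
Enumerate $N'$. The group $\Aut(R/A)$ acts on the compact space of types over $R$ in the corresponding variables. Let $X$ be a minimal non-empty closed invariant subset of the orbit closure of $\tp(N'/R)$, and let $R'$ realize some $p\in X$. There is $x\in\Gamma_A$ mapping $R'$ to $N'$ as enumerated sets. Put $N=xR$. Every formula of $p$ belongs to a translate of $\tp(N'/R)$, so $\tp(N/N')$ is finitely satisfiable in $R$. It remains to prove (\ref{eqTwo}) with $R,R'$ in place of $N,N'$.

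Let $\sigma\in\Gamma_Z$, where $Z\supseteq A$ is a model. The type $\tp(Z/R)$ has an extension over $RR'$ that is finitely satisfiable in $R$. After conjugating $\sigma$ by an element of $\Gamma_R$, we can assume that $Z$ realizes this extension. We will show that then $\sigma\in\cl(\Gamma_{R'}\Gamma_R\Gamma_{R'})$.

\emph{Claim}. For any tuples $c$ from $R$ and $c'$ from $R'$, there is $c^*$ from $Z$ with $c^*\equiv_{c'}c$.

Let $\theta(y,y')$ isolate $\tp(c,c')$. By minimality, finitely many translates of the non-empty open set given by $\theta(c,y')$ cover $X$. That is, there is a tuple $(c_1,\ldots,c_n)$ from $R$ such that each type in $X$ contains one of the formulas $\theta(c_i,y')$. Since $R$ is homogeneous and $X$ is invariant, every realization of $\tp(c_1\ldots c_n/A)$ in $R$ satisfies $\bigvee_i\theta(y_i,c')$. This type is isolated, so by finite satisfiability the same is true of its realizations in $Z$. There is at least one such realization, and the claim follows.

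Now fix a tuple $b$. Because $\sigma$ fixes $Z$ pointwise, the claim and compactness yield $R^*\equiv_{R'}R$ with $b\equiv_{R^*}\sigma b$. Write $R^*=wR$, where $w\in\Gamma_{R'}$. Then some element of $\Gamma_{R^*}=w\Gamma_Rw^{-1}$ maps $b$ to $\sigma b$.
\end{proof}

Call a set $S\subseteq\Gamma$ \emph{thick} if it is invariant under conjugation by an open subgroup, and $\cl(S)$ contains a coset $\gamma\Gamma_Z$ for some model $Z$.

\begin{lemma}
\label{leThick}
Let $m=4r+1$, and let $S_1,\ldots,S_m$ be thick. Then $\cl(S_m\cdots S_1)\supseteq gL_A^r$ for some $g\in\Gamma$ and some finite $A$.
\end{lemma}

\begin{proof}
Fix a finite $D$ such that each $S_j$ is invariant under conjugation by $\Gamma_D$, and let $\gamma_j\Gamma_{Z_j}\subseteq\cl(S_j)$. Put $\pi_0=1$, $\pi_j=\gamma_j\cdots\gamma_1$, and $A=\bigcup_{j\leq m}\pi_j^{-1}D$. Enlarging $Z_j$, we can assume that $\pi_{j-1}A\subseteq Z_j$. Take models $N,N'\supseteq A$ satisfying (\ref{eqTwo}), and let $N_j=N$ for odd $j$, $N_j=N'$ for even $j$.

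Starting with $h_0=g_0=1$, we define $h_j\in\Gamma_D$ and $g_j\in\Gamma$ so that $g_j$ agrees with $h_j\pi_j$ on $A$. Given $h_{j-1}$ and $g_{j-1}$, note that $h_{j-1}$ maps the finite subset $\pi_{j-1}A$ of $Z_j$ into the model $g_{j-1}N_j$. So there is $h_j\in\Gamma$ that agrees with $h_{j-1}$ on $\pi_{j-1}A$ and satisfies $h_jZ_j=g_{j-1}N_j$. It fixes $D$, as $D\subseteq\pi_{j-1}A$. Put $g_j=h_j\gamma_jh_j^{-1}g_{j-1}$. Then $g_j$ agrees with $h_j\pi_j$ on $A$, and
\[ \cl(S_j)\supseteq h_j\gamma_j\Gamma_{Z_j}h_j^{-1}=g_j\Gamma_{N_j}g_{j-1}^{-1}. \]
Multiplying these inclusions, we get $\cl(S_m\cdots S_1)\supseteq g_m(\Gamma_N\Gamma_{N'})^{2r}\Gamma_N$. By (\ref{eqTwo}), the closure of the last set contains $g_mL_A^r$.
\end{proof}

In general, the closure of $L_A^r$ has empty interior. The Galois group over $A$ may be infinite, and even if it is finite, the number $d(M,A)$ may be much larger than $r$. The next two lemmas deal with this. For the rest of this section, we assume that $G=G^\circ$ and that $d=d(M)$ is finite.

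Call a pair $(B,B')$ of tuples \emph{transverse} if $B\subseteq N$ and $B'\subseteq N'$ for some models $N,N'$ satisfying (\ref{eqTwo}) with $A=\emptyset$. This property passes to subtuples. It depends only on $\tp(B,B')$, so, for tuples of given sorts, it is expressed by a formula. If $(B,B')$ is transverse, then $(L_BL_{B'})^{2d}L_B$ is dense in $\Gamma$, because $L^d$ is.

Now we prove the main technical lemma.

\begin{lemma}
\label{leMain}
Let $(B,B')$ be transverse, let $C\supseteq B\cup B'$ be finite, and put
\[ P=\Gamma_C\cap L_B^{8d+4},\qquad P'=\Gamma_C\cap L_{B'}^{8d+4}. \]
Then $PP'=P'P$, and $\cl(PP')$ contains an open subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
The sets $P$, $P'$, and also $E=\Gamma_C\cap L_B^2$, $E'=\Gamma_C\cap L_{B'}^2$, are conjugation invariant subsets of $\Gamma_C$ containing $1$. Hence $PP'=P'P$, and, for $q=4d+1$, we have $(E\cup E')^{q+1}\subseteq PP'$.

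Let $B_i=B$ for odd $i$, and $B_i=B'$ for even $i$. By a word we mean a sequence $(s_1,\ldots,s_q)$ with $s_i\in L_{B_i}$. Its value is $s_1\cdots s_q$, and its trace is the tuple
\[ (C,\ s_1C,\ s_1s_2C,\ \ldots,\ s_1\cdots s_qC). \]
There are only finitely many types of traces. For each such type $\pi$, let $\Sigma_\pi$ be the closure of the set of values of words whose trace has type $\pi$. By transversality, the sets $\Sigma_\pi$ cover $\Gamma$. Let $V$ be an open subgroup disjoint from those $\Sigma_\pi$ that do not contain $1$. Given $\sigma\in V$ and a tuple $b$, we will find an element of $(E\cup E')^{q+1}$ that maps $b$ to $\sigma b$.

Fix $\pi$ with $\sigma\in\Sigma_\pi$, so that $1\in\Sigma_\pi$ too, and let $\Phi$ be given by Lemma \ref{leNet} for $C$ and $b$. There are words $(s_i)$ and $(t_i)$, both with traces of type $\pi$, such that the value $\sigma_1$ of $(s_i)$ agrees with $\sigma$ on $b$, and the value $\sigma_0$ of $(t_i)$ fixes $C$ and $\Phi$ pointwise. Some $x\in\Gamma$ maps the second trace to the first one, and necessarily $x\in\Gamma_C$. Replace each $t_i$ by $xt_ix^{-1}$. Now the two words have the same trace, and $\sigma_0\in\Gamma_C$ fixes $x\Phi$ pointwise. Therefore $\sigma_0b=lb$ for some $l\in L_C^2\subseteq E$.

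Since the traces are equal, the elements $u_i=(t_1\cdots t_i)^{-1}s_1\cdots s_i$ lie in $\Gamma_C$. We have $u_0=1$, and
\[ u_iu_{i-1}^{-1}=t_i^{-1}(u_{i-1}s_iu_{i-1}^{-1})\in\Gamma_C\cap L_{B_i}^2. \]
Hence $\sigma_0^{-1}\sigma_1=u_q$ belongs to $(E\cup E')^q$, and so does its conjugate $\sigma_1\sigma_0^{-1}$. Finally, $\sigma b=\sigma_1b=(\sigma_1\sigma_0^{-1})lb$.
\end{proof}

\begin{lemma}
\label{leShift}
Let $t\in\Gamma$, and let $B$ be a finite set such that $(t^nB,B)$ is transverse for some $n\geq1$. Then
\[ X=\{hth^{-1}:h\in\Gamma_B\}\,L_B^{16d+8} \]
is somewhere dense in $\Gamma$.
\end{lemma}

\begin{proof}
Let $C=B\cup tB\cup\ldots\cup t^nB$, $P=\Gamma_C\cap L_B^{8d+4}$, and $P'=\Gamma_C\cap L_{t^nB}^{8d+4}$. By Lemma \ref{leMain}, $PP'$ is somewhere dense.

Fix $u\in P$ and $u'\in P'$. For $0\leq i\leq n$, the element $u_i=t^{-i}ut^i$ fixes $B$. Put $v=u_{n-1}\cdots u_1$ and $h=vu$. Then $v,h\in\Gamma_B$ and $t^{-1}ht=u_nv$, so
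\[ tu_n=(hth^{-1})(vuv^{-1}). \]
Both $vuv^{-1}$ and $t^{-n}u't^n$ belong to $L_B^{8d+4}$. It follows that $t^{1-n}uu't^n\in X$. Thus $X$ contains $t^{1-n}PP't^n$.
\end{proof}

\section{Bounded generation}

We construct two automorphisms of $M$. The first will be used in Lemma \ref{leShift}, and the second will provide thick sets. Neither construction requires $G$-compactness.

\begin{lemma}
\label{leT}
There is a continuous homomorphism $\rho_1:K\rightarrow G$ such that, for $t=\rho_1(\tau)$ and every finite $B\subseteq M$, the pair $(t^nB,B)$ is transverse for all large $n$.
\end{lemma}

\begin{proof}
For every formula $\varphi(x,\bar y)$, where $\bar y$ may be empty, and every $q\in\QQ$, introduce a function symbol $f_{\varphi,q}(\bar y)$ with values in the sort of $x$. Let $I$ be the set of closed terms in these symbols. The support of a term is the finite non-empty set of rationals occurring in it. The group $K$ acts on $I$ with open stabilizers.

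Let $Y$ be the space of complete types of families $(a_u)_{u\in I}$ in $\CC$ such that
\begin{enumerate}[a)]
\item $\exists x\,\varphi(x,a_{\bar u})$ implies $\varphi(a_{f_{\varphi,q}(\bar u)},a_{\bar u})$;
\item $(a_{\bar u},a_{\bar v})$ is transverse whenever the supports of the terms $\bar u$ lie strictly to the right of the supports of the terms $\bar v$.
\end{enumerate}
Then $Y$ is compact, and $K$ acts continuously on it.

We check that $Y\neq\emptyset$. It is enough to satisfy a) and b) on a finite set $I_0\subset I$ closed under subterms, and we can assume that all supports are contained in $\{1,\ldots,n\}$. At the beginning of stage $i$ we have models $R_1\succeq\ldots\succeq R_i$, and values for the terms of $I_0$ supported in $\{1,\ldots,i-1\}$. We maintain that a term whose support has least element $j$ takes its value in $R_j$. At stage $1$, the model $R_1$ is arbitrary.

Consider the terms whose support has greatest element $i$, in order of complexity. If the support of such a term has least element $j$, then its arguments take values in $R_j$, so we can choose for it a value in $R_j$ satisfying a). Let $B_i$ be the tuple of all values chosen so far. Apply Lemma \ref{leTwo} with $A=\emptyset$, $R=R_i$, $N'=R_1$. Since $\tp(N/R_1)$ is finitely satisfiable in $R_i$, we can replace the structure $(R_1,\ldots,R_i)$, with predicates for the submodels, by a countable elementary extension in which this type is realized by some $R_{i+1}\preceq R_i$. Then $(B,B_i)$ is transverse for every tuple $B$ from $R_{i+1}$. This is expressed by first-order sentences with parameters $B_i$, so it survives the later stages. After stage $n$, both a) and b) hold.

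By Pestov's theorem, $K$ fixes a type in $Y$. By a), a realization $(a_u)$ of this type enumerates a model, which we identify with $M$. The formula $\rho_1(k)a_u=a_{ku}$ defines a continuous homomorphism, and b) gives the required property of $t$.
\end{proof}

\begin{lemma}
\label{leS}
There are a continuous homomorphism $\rho_2:K\rightarrow G$, and $s\in G$ which is a product of two conjugates of $\rho_2(\tau)^{\pm1}$, with the following property. Every finite $D\subseteq M$ is contained in a model $Z\preceq M$ with $sZ=Z$ such that, if $\UU$ is an ultrafilter on $Z$, $b$ realizes $\Av(\UU/Z)$, and $c$ realizes $\Av(s\UU/Zb)$, then some element of $s^D$ maps $b$ to $c$.
\end{lemma}

\begin{proof}
Let $W$ be the automorphism group of $\QQ\times\ZZ$ with the lexicographic ordering. It is the unrestricted wreath product of $\ZZ$ by $K$, and we regard $K$ as a subgroup of $W$. Let $s\in W$ add $1$ to the second coordinate on $\{0\}\times\ZZ$, and let $f\in W$ do the same on $\{0,1,2,\ldots\}\times\ZZ$, both fixing all other points. Then $s=(f\tau f^{-1})\tau^{-1}$.

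Let $T^*$ be the theory of a Skolemization of $M$. A $W$-model is a countable model of $T^*$ together with an action of $W$ by automorphisms in which all stabilizers are open. Extensions of $W$-models are understood to be elementary and equivariant. Starting with a trivial action, build a chain of $W$-models of length $\omega$, attending at some stage to each formula $\theta(x,y)$ with parameters from the chain: if some extension of the current $W$-model has a tuple $x$ with $\theta(x,sx)$, pass to such an extension. Let $M^*$ be the union of the chain. If $\theta$ has parameters in $M^*$, and $\theta(x,sx)$ has a solution in an extension of $M^*$, then it has one in $M^*$. Identify the reduct of $M^*$ with $M$, and let $\rho_2$ be the restriction of the action to $K$. We write $s$ also for the image of $s$ in $G$.

Given $D$, choose a finite $F\subset\QQ$ containing $0$ such that the stabilizer $U\leq W$ of the tuple $e=((q,0))_{q\in F}$ fixes $D$ pointwise. Let $Z$ be the set of fixed points of $U$ in $M$. It is closed under the Skolem functions, so $Z\preceq M$. As $s$ commutes with $U$, we have $sZ=Z$.

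Let $\UU$ be an ultrafilter on $Z$. The orbit $J=We$ is countable, and its lexicographic ordering is $W$-invariant. For $j=we$, the ultrafilter $\UU_j=w\UU$ on $M^*$ does not depend on the choice of $w$. Define a complete type of a family $(b_j)_{j\in J}$ over $M^*$, in the language of $T^*$, by declaring, for $j_1<\ldots<j_n$, that $\varphi(b_{j_1},\ldots,b_{j_n})$ holds iff
\[ \forall^{\UU_{j_n}}x_n\ldots\forall^{\UU_{j_1}}x_1\ \varphi(x_1,\ldots,x_n), \]
where $\forall^{\UU}$ means `for $\UU$-almost all'. This type is invariant under the simultaneous action of $W$ on $M^*$ and $J$. So the Skolem hull of $M^*$ and the tuples $b_j$ is a $W$-model extending $M^*$, in which $wb_j=b_{wj}$.

The tuple $b_e$ realizes $\Av(\UU/Z)$, and, since $e<se$, the tuple $sb_e=b_{se}$ realizes $\Av(s\UU/Zb_e)$. Hence $(b_e,sb_e)$ satisfies the formula isolating $\tp(bc/D)$. By the choice of $M^*$, so does $(x,sx)$ for some $x$ from $M$.
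\end{proof}

Clearly, the properties of $t$ and $s$ stated in Lemmas \ref{leT} and \ref{leS} are shared by their conjugates in $G$.

\begin{lemma}
\label{lePair}
Let $s_1,s_2$ be conjugates of $s$ in $G$, and let $D\subseteq M$ be finite. Then $S=(s_2^{-1})^Ds_1^D$ is thick. If $s_1=s_2=s$ and $D=\emptyset$, then $L\subseteq\cl(S)$.
\end{lemma}

\begin{proof}
The set $S$ is invariant under conjugation by $\Gamma_D$. Let $Z_1,Z_2$ be given by Lemma \ref{leS} for $s_1,s_2$ and $D$. Choose $h\in\Gamma_D$ with $hZ_2=Z_1$, and put $\gamma=h\hat s_2^{-1}h^{-1}\hat s_1$. We show that every $g\in\gamma\Gamma_{Z_1}$ belongs to $\cl(S)$.

Fix a tuple $b$, and an ultrafilter $\UU_1$ on $Z_1$ with $\Av(\UU_1/Z_1)=\tp(b/Z_1)$. Let $c$ realize $\Av(s_1\UU_1/Z_1,b,gb)$. By Lemma \ref{leS}, some element of $s_1^D$ maps $b$ to $c$.

On $Z_1$, the map $h^{-1}g$ agrees with $s_2^{-1}h^{-1}s_1$. So $\UU_2=h^{-1}g\,\UU_1$ is an ultrafilter on $Z_2$, and $s_2\UU_2=h^{-1}s_1\UU_1$. Therefore $h^{-1}gb$ realizes $\Av(\UU_2/Z_2)$, and $h^{-1}c$ realizes $\Av(s_2\UU_2/Z_2,h^{-1}gb)$. By Lemma \ref{leS} again, some element of $s_2^D$ maps $h^{-1}gb$ to $h^{-1}c$, and its conjugate by $h$ maps $gb$ to $c$. Thus some element of $S$ maps $b$ to $gb$.

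For the last statement, take $Z_1=Z_2$ and $h=1$. Then $\cl(S)$ contains $\Gamma_{Z_1}$, and hence all its conjugates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
We show $(1)\Rightarrow(2)$. We can assume that $G=G^\circ$. Put $d=d(M)$, $r=16d+8$, and $m=4r+1=64d+33$. For $t,s$ as above, define $\Psi:G^{2m+1}\rightarrow G$ by
\[ \Psi(h_0,\ldots,h_{2m})=h_0th_0^{-1}\prod_{j=1}^m(h_{2j}s^{-1}h_{2j}^{-1})(h_{2j-1}sh_{2j-1}^{-1}). \]

\emph{Claim}. The image under $\Psi$ of every non-empty open set is somewhere dense.

It suffices to consider a set $\prod_jG_Dh_j$, where $D\subseteq M$ is finite. Put $t_0=h_0th_0^{-1}$ and $s_j=h_jsh_j^{-1}$. By Lemma \ref{leTransfer}, we have to show that
\[ X=t_0^D\prod_{j=1}^m(s_{2j}^{-1})^Ds_{2j-1}^D \]
is somewhere dense in $\Gamma$. By Lemmas \ref{lePair} and \ref{leThick}, there are $g\in\Gamma$ and a finite $A$ such that, for $B=gA\cup D$,
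\[ \cl(X)\supseteq t_0^D\,gL_A^r\supseteq t_0^D\,L_B^r\,g. \]
Choose $h\in\Gamma_D$ with $h^{-1}B\subseteq M$, and put $t_1=h\hat t_0h^{-1}$. By Lemma \ref{leT}, $(t_1^nB,B)$ is transverse for large $n$. All conjugates of $t_1$ by elements of $\Gamma_B$ lie in $t_0^D$, so Lemma \ref{leShift} proves the claim.

By the claim, the preimage under $\Psi$ of a closed nowhere dense set is nowhere dense. So the range $\Omega$ of $\Psi$ is non-meagre. It is also analytic, and by Pettis' theorem $\Omega^{-1}\Omega$ is a neighborhood of $1$. On the other hand, let $\Delta$ be the set of products of $2d$ conjugates of $s^{\pm1}$. Since $L^d$ is dense in $\Gamma$, Lemmas \ref{lePair} and \ref{leTransfer} show that $\Delta$ is dense in $G$. Hence
\[ G=\Delta\,\Omega^{-1}\Omega. \]
This expresses each element of $G$ using $2$ conjugates of $t^{\pm1}$ and $4m+2d$ conjugates of $s^{\pm1}$. In total, we get $516d+266\leq800d$ conjugates of $\rho_1(\tau)^{\pm1}$ and $\rho_2(\tau)^{\pm1}$.

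The implication $(2)\Rightarrow(3)$ is trivial. To show $(3)\Rightarrow(1)$, we again assume that $G=G^\circ$. Let $\Lambda_n$ be the set of all $g\in G$ such that $gb\in L^nb$ for every tuple $b$ from $M$. These sets are closed and symmetric, and $\Lambda_n\Lambda_{n'}\subseteq\Lambda_{n+n'}$. Any homomorphism $\rho:K\rightarrow G$ is continuous, so $\rho(K)$ fixes a point in the compact space of types over $M$ of enumerated copies of $M$. If $Z$ realizes this type, then $b\equiv_Z\rho(k)b$ for all $b$ and $k$. Thus $\rho(K)\subseteq\Lambda_1$, and (3) gives $G=\bigcup_n\Lambda_n$.

By the Baire category theorem, some $\Lambda_n$ contains an open subgroup $V$. By $\omega$-categoricity, $G=VFV$ for a finite $F$. Therefore $G=\Lambda_{n'}$ for some $n'$, that is, $M$ is $G$-compact.
\end{proof}

\section{Small index and strong cofinality}

\begin{proof}[Proof of Theorem \ref{Th2}]
By Theorem \ref{Th1}, $G^\circ$ is generated by homomorphic images of $K$, so (1) and (2) follow from Lemma \ref{leK}. Since $\tau$ is conjugate to $\tau^2$ in $K$, it is a commutator, and (4) follows too.

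We show (3). The property in question passes to quotients. Conversely, suppose that $G/G^\circ$ has it, and let $A_0\subseteq A_1\subseteq\ldots$ be conjugation invariant sets covering $G$. There is $l$ such that $G=A_m^lG^\circ$ for all large $m$. Also, for large $m$, the set $A_m$ contains $1$, $\rho_1(\tau)^{\pm1}$ and $\rho_2(\tau)^{\pm1}$. Then $G^\circ\subseteq A_m^k$ for $k$ as in Theorem \ref{Th1}, and $G=A_m^{l+k}$.
\end{proof}

The linear dependence on $d(M)$ cannot be improved. Consider the circular orders $\QQ/n\ZZ$ expanded by the map $q\mapsto q+1$, as in \cite{CaLa}. An automorphism fixing an arc pointwise fixes a model, and every automorphism is a product of $O(n)$ of these, so $G=G^\circ$ and $d(M)=O(n)$. A commutator of two elements of $K$ commuting with $\tau$ moves every point by less than $2$. Hence the rotation by $\lfloor n/2\rfloor$ requires at least $\lfloor n/2\rfloor/2$ commutators.

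Applying Theorem \ref{Th2} to point stabilizers, we get a positive answer to Lascar's question for subgroups that are normalized or commensurated by an open subgroup.

\begin{corollary}
\label{coLascar}
Let $A\subseteq M$ be finite, and suppose that the expansion of $M$ by constants for $A$ is $G$-compact. A subgroup $H\leq G$ contains $(G_A)^\circ$ in each of the following cases:
\begin{enumerate}
\item $H\cap G_A$ has finite index in $G_A$;
\item $[G:H]<2^{\aleph_0}$, and $G_A$ normalizes $H$;
\item $[G:H]\leq\aleph_0$, and $H\cap gHg^{-1}$ has finite index in $H$ for every $g\in G_A$.
\end{enumerate}
In particular, if $M$ is $G$-finite, then all such subgroups are open.
\end{corollary}

\begin{proof}
In the first two cases, apply Theorem \ref{Th2}(1) to $H_1=H\cap G_A\leq G_A$. In the third case, $H_1$ has finite orbits on the countable set $G_A/H_1$. So the closure of the image of $G_A$ in $\Sym(G_A/H_1)$ is locally compact, and $(G_A)^\circ$ acts trivially by Theorem \ref{Th2}(2).
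\end{proof}

\begin{corollary}
\label{coDense}
Let $G$ be a Roelcke precompact closed subgroup of $\Sym(\NN)$ with a dense conjugacy class. Then every element of $G$ is a product of $1600$ commutators, $G$ has no proper normal subgroup of index less than $2^{\aleph_0}$, and every homomorphism from $G$ into a cli Polish group is trivial.
\end{corollary}

\begin{proof}
Write $G=\Aut(M)$ with $M$ $\omega$-categorical, and let $b,b'$ be in the same $G$-orbit. Take $\Phi$ from Lemma \ref{leNet} for $b$ and $C=\emptyset$; translating it, we can assume that it lies in $M$. The dense conjugacy class contains an element mapping $b$ to $b'$, and an element fixing $\Phi$ pointwise. The former fixes a translate of $\Phi$ pointwise, so $b'\in L^2b$. Thus $G^\circ$ has the same orbits on tuples as $G$, whence $G=G^\circ$, and $d(M)\leq2$. Now apply Theorem \ref{Th2}.
\end{proof}

\section{Rigidity}

The study of trees in \cite{Ma} was motivated by theorems saying that a tree can be recovered from its abstract automorphism group. For $\omega$-categorical structures, no such theorem holds without further assumptions. Evans and Hewitt \cite{EvHe} found two of them whose automorphism groups are isomorphic as abstract groups, but not as topological groups. Their starting point is an extension of profinite groups that splits abstractly, but not continuously.

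Our results show that, for $G$-compact structures, the abstract group always recognizes its strong automorphisms, and that there are no discontinuous splittings of this kind over a $G$-finite structure.

\begin{theorem}
\label{ThRigid}
Let $M$ and $N$ be countable $\omega$-categorical structures.
\begin{enumerate}
\item If $M$ and $N$ are $G$-compact, then every abstract homomorphism $\Aut(M)\rightarrow\Aut(N)$ maps $\Aut(M)^\circ$ into $\Aut(N)^\circ$. In particular, if $\Aut(M)$ and $\Aut(N)$ are abstractly isomorphic, then so are the Galois groups of $M$ and $N$.
\item Suppose that $M$ is $G$-finite, $E\leq\Sym(\NN)$ is closed, and $\pi:E\rightarrow\Aut(M)$ is a continuous surjective homomorphism with compact kernel. Then every homomorphism $\sigma:\Aut(M)\rightarrow E$ with $\pi\sigma={\rm id}$ is continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{leK}, every homomorphic image of $K$ in $\Aut(N)$ lies in $\Aut(N)^\circ$. So (1) follows from Theorem \ref{Th1}.

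For (2), let $U\leq E$ be open. Then $\pi(U)$ is open by the open mapping theorem for Polish groups, and $U$ has finite index in $\pi^{-1}(\pi(U))$, since the kernel is compact. Therefore $\sigma^{-1}(U)$ has finite index in $\pi(U)$, and it is open by Corollary \ref{coLascar}.
\end{proof}

In particular, a finite cover of a $G$-finite structure that splits abstractly also splits continuously.

Let us finally explain what is missing from a full answer to Lascar's question. If $H\leq G$ has small index, then the preimage of $H$ under each conjugate of $\rho_1$ or $\rho_2$ is an open subgroup of $K$. Unless $H$ is normal, this subgroup depends on the conjugate. Since the conjugates used in Theorem \ref{Th1} vary with the element being factored, we cannot conclude that $H$ contains $(G_A)^\circ$ for any finite $A$. The same difficulty arises for chains of sets that are not conjugation invariant. Thus we do not know whether the automorphism group of every $G$-finite $\omega$-categorical structure has the small index property, or uncountable strong cofinality.

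\end{document}
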